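\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\AFSP}{\mathrm{AFSP}}
\newcommand{\ABSP}{\mathrm{ABSP}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\cf}{cof}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\crit}{crit}

\title{Approachable Free Subsets and Consecutive Cardinals}
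\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adolf and Ben-Neria proved that the Approachable Bounded Subset Property, and with it the Approachable Free Subset Property, can hold on a subsequence of the $\aleph_n$'s. They asked whether this subsequence can be cofinite. We determine exactly which subsequences are possible. In ZFC, both properties fail on every cofinite one. For every infinite and co-infinite $A\subseteq\omega$, both can hold on $\{\aleph_n\mid n\in A\}$, relative to partially strong cardinals. The Mitchell order hypothesis of Adolf and Ben-Neria suffices if $A$ contains only finitely many pairs of consecutive integers, and is too weak otherwise.
\end{abstract}

\section{Introduction}

Free subsets of algebras are closely tied to the arithmetic of singular cardinals. Koepke \cite{Koepke} showed that a measurable cardinal is exactly what is needed for every algebra on $\aleph_\omega$ to have an infinite free subset. Shelah \cite{Shelah} derived infinite free subsets from the assumption that $|\pcf(\mathfrak a)|>|\mathfrak a|$ for a progressive interval $\mathfrak a$ of regular cardinals. Pereira \cite{Pereira} observed that Shelah's free sets consist of values of the characteristic function $\chi_N(\tau)=\sup(N\cap\tau)$ of an internally approachable structure $N$. He proposed ruling out such sets as a route to the bound $2^{\aleph_\omega}<\aleph_{\omega_1}$ for strong limit $\aleph_\omega$.

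\begin{definition}
Let $N\prec H_\theta$, let $\lambda\in N$ be a cardinal, and let $X\subseteq\lambda$. Put
\[N[X]=\{F(\vec x)\mid F\in N\text{ is a function and }\vec x\in X^{<\omega}\cap\dom(F)\}.\]
The set $X$ is \textbf{free over} $N$ if $\delta\notin N[X\setminus\{\delta\}]$ for all $\delta\in X$.
\end{definition}

The next two principles are taken from Adolf and Ben-Neria \cite{AB}. The first is a version of Pereira's for a fixed sequence of cardinals.

\begin{definition}
Let $\vec\tau=\la\tau_n\mid n<\omega\ra$ be an increasing sequence of regular cardinals with limit $\lambda$. The \textbf{Approachable Free Subset Property (AFSP)} for $\vec\tau$ says that for all large regular $\theta$ there is an algebra $\mathfrak A$ expanding $(H_\theta,\in,\vec\tau)$ with the following property. For each internally approachable $N\prec\mathfrak A$ of size less than $\lambda$ there is $m<\omega$ such that $\{\chi_N(\tau_n)\mid n\geq m\}$ is free over $N$.

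The \textbf{Approachable Bounded Subset Property (ABSP)} is obtained by strengthening the conclusion to
\[N[\{\chi_N(\tau_n)\mid n\geq m,\ n\neq d\}]\cap\tau_d\subseteq\chi_N(\tau_d)\quad\text{for all }d\geq m.\]
For infinite $A\subseteq\omega$, we write $\AFSP(A)$ and $\ABSP(A)$ for these principles applied to $\la\aleph_a\mid a\in A\ra$.
\end{definition}

Pereira showed that a continuous tree-like scale on $\prod_n\tau_n$ refutes AFSP, and Gitik \cite{GitikPereira} produced a product with no such scale. Welch \cite{Welch} proved that AFSP yields an inner model of the hypothesis
\begin{equation}\tag{$*$}
\text{for some cardinal $\lambda$, the set $\{o(\mu)\mid\mu<\lambda\}$ is unbounded in $\lambda$.}
\end{equation}
The main theorem of \cite{AB} is that $(*)$ suffices for the consistency of ABSP, and that the sequence can be taken among the $\aleph_n$'s. It is stated there for $\la\aleph_{3n+2}\ra_n$, and $\la\aleph_{2n}\ra_n$ is mentioned in the final section. The second question in that section asks whether a cofinite set of the $\aleph_n$'s is possible.

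We settle the problem for all sets $A$. Recall that $\kappa$ is $(\kappa+n)$-strong if it is the critical point of some $j:V\to Q$ with $V_{\kappa+n}\subseteq Q$.

\begin{theorem}\label{thm:con}
Let $A\subseteq\omega$ be infinite and co-infinite, and let $\ell_0,\ell_1,\dots$ be the sizes of its maximal intervals. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item There are $\kappa_0<\kappa_1<\cdots$ such that $\kappa_n$ is $(\kappa_n+\ell_n+1)$-strong.
\item $\ell_n=1$ for all but finitely many $n$, and $(*)$ holds.
\end{enumerate}
Then some generic extension has an inner model of ZFC in which $\aleph_\omega$ is a strong limit and $\ABSP(A)$ holds.
\end{theorem}

By reflection, a single $(\kappa+\omega)$-strong cardinal gives (a) for every $A$. So ABSP can hold on all the $\aleph_n$'s outside any prescribed infinite set, however sparse. Some infinite set must be left out, even for AFSP and even for a single structure $N$.

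\begin{theorem}[ZFC]\label{thm:zfc}
Let $\mu$ be an infinite cardinal, $\lambda=\mu^{+\omega}$, and $\theta>\lambda^+$ regular. Suppose that $N\prec H_\theta$, $\mu+1\subseteq N$, $|N|<\lambda$, and $\chi_N(\mu^{+n})$ has uncountable cofinality for all but finitely many $n$. Then no cofinite subset of $\{\chi_N(\mu^{+n})\mid n<\omega\}$ is free over $N$.

In particular, AFSP fails for $\la\mu^{+n}\mid 1\leq n<\omega\ra$, and $\AFSP(A)$ fails for every cofinite $A$.
\end{theorem}

Our third result shows that the restriction on $A$ in Theorem \ref{thm:con}(b) is necessary.

\begin{theorem}\label{thm:low}
If $\AFSP(A)$ holds and $A$ contains infinitely many pairs of consecutive integers, then some inner model has a cardinal $\kappa$ which is $(\kappa+2)$-strong.
\end{theorem}

If $\kappa$ is $(\kappa+2)$-strong then $V_\kappa$ satisfies $(*)$. Together with Welch's lower bound, the three theorems therefore give the following picture.

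\begin{corollary}
Let $A\subseteq\omega$ be infinite (and, for the consistency statements, recursive).
\begin{enumerate}
\item If $A$ is cofinite, then ZFC refutes $\AFSP(A)$ and $\ABSP(A)$.
\item If $A$ contains only finitely many consecutive pairs, then each of the two principles is equiconsistent with $(*)$.
\item In all other cases both are consistent relative to a $(\kappa+\omega)$-strong cardinal, and each is strictly stronger than $(*)$ in consistency strength.
\end{enumerate}
\end{corollary}

We do not determine the exact strength in the third case.

The proofs draw on several earlier ideas. The use of a closed sequence of generators to bound functions comes from \cite{AB}. Instead of a Prikry-type forcing we use an intersection of iterated ultrapowers, in the tradition of Bukovsk\'y \cite{Buk} and Dehornoy \cite{Deh}. Hayut \cite{Hayut} treats extenders and interleaved collapses from this point of view. Collapse conditions that depend only on the normal measure go back to Gitik and Magidor \cite{GM}. Theorem \ref{thm:zfc} uses the counting behind Kuratowski's free set theorem \cite{Kur}, and a comparison of order types in the style of Galvin and Hajnal \cite{GH}. Theorem \ref{thm:low} is a short deduction from the core model analysis in \cite{AB}.

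\medskip
\noindent\textbf{Outline.} The rest of \textbf{this section} collects preliminaries. \textbf{Section \ref{sec:con}} builds the models for Theorem \ref{thm:con}. \textbf{Section \ref{sec:zfc}}, which can be read independently of it, proves Theorem \ref{thm:zfc}. \textbf{Section \ref{sec:low}} proves Theorem \ref{thm:low}, and \textbf{Section \ref{sec:open}} lists some questions.

\subsection{Preliminaries}

A poset is $\sigma$-closed if every chain of length less than $\sigma$ has a common extension. We use Easton's lemma and the standard facts on L\'evy collapses and on lifting embeddings, for which see \cite{Cummings}.

\subsubsection{Hulls}

If $R\prec H_\theta$ and $X,Y\subseteq\lambda\in R$, then $R[X]\prec H_\theta$ and $R[X][Y]=R[X\cup Y]$. Note that $R[\kappa]$ is obtained by adding all the ordinals below $\kappa$.

\begin{lemma}\label{lem:hull}
Let $R\prec H_\theta$, and let $\kappa<\lambda$ be infinite cardinals in $R$.
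\begin{enumerate}
\item If $\tau\in R$ is regular and $\tau>\kappa$, then $\chi_{R[\kappa]}(\tau)=\chi_R(\tau)$.
\item If $\kappa\subseteq R$, then each $Y\in R$ of size at most $\kappa$ is a subset of $R$. In particular $R\cap\kappa^+$ is an ordinal.
\item If $u\in R[\kappa]\cap\lambda$, then $R[\{u\}]=R[\{\zeta\}]$ for some $\zeta<\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $F\in R$ then $\sup(F[\kappa^{<\omega}]\cap\tau)\in R\cap\tau$. For (2), a nonempty $Y$ is the range of a function on $\kappa$ which lies in $R$. For (3), choose $F:\kappa\to\lambda$ in $R$ with $u\in\rng(F)$, and let $\zeta$ be least with $F(\zeta)=u$.
\end{proof}

\subsubsection{Internally approachable structures}

As in \cite{AB}, $N\prec H_\theta$ is \textbf{internally approachable} if it is the union of a sequence of elementary substructures whose length has uncountable cofinality and whose proper initial segments belong to $N$. Taking unions of initial segments, we can then write
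\begin{equation}\label{eq:IA}
N=\bigcup_{i<\nu}P_i,\quad\text{with $\nu$ regular uncountable, the $P_i$ increasing, and $P_i\in N$.}
\end{equation}
If $\tau\in N$ is regular and $\tau>|N|$, then $\sup(P_i\cap\tau)\in N\cap\tau$ for every $i$. Hence $\chi_N(\tau)$ has cofinality $\nu$.

\subsubsection{Scales}

Write $f<^*g$ if $f(n)<g(n)$ for all but finitely many $n$. Let $\la\epsilon_n\mid n<\omega\ra$ be ordinals with increasing cofinalities. A \textbf{scale} on $\prod_n\epsilon_n$ is a $<^*$-increasing and cofinal sequence $\vec f=\la f_\alpha\mid\alpha<\Lambda\ra$ of regular length. It is \textbf{continuous} if $f_\delta$ is an exact upper bound of $\vec f\uhr\delta$ whenever $\cf(\delta)>\omega$. It is \textbf{tree-like} if there are functions $\Phi_n$ with $\Phi_n(f_\alpha(n+1))=f_\alpha(n)$ for all $\alpha$ and $n$.

\section{Obtaining the Approachable Bounded Subset Property}\label{sec:con}

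Each maximal interval of $A$ will come from a run of consecutive cardinals in one extender ultrapower. We first isolate what is needed from the extenders.

\subsection{Systems of generators}

For an elementary $j:V\to Q$ and $X\subseteq Q$, let
\[\Hull_j(X)=\{j(f)(\vec x)\mid f\in V,\ \vec x\in X^{<\omega}\}.\]
This is an elementary substructure of $Q$ which contains $X$ and $\rng(j)$.

\begin{definition}
Let $\mu$ be regular and uncountable, and let $1\leq\ell<\omega$. A \textbf{$(\mu,\ell)$-system} consists of an elementary $j:V\to Q$ with critical point $\kappa>\mu$, ordinals $\eta^1<\dots<\eta^\ell$, and closed unbounded sets $C^r\subseteq\eta^r$, such that:
\begin{enumerate}[label=(S\arabic*)]
\item $Q$ is closed under sequences of length less than $\mu$.
\item In $Q$, $\eta^1$ is a regular cardinal above $\kappa$, $|\gamma|^\kappa<\eta^1$ for all $\gamma<\eta^1$, and $\eta^{r+1}=(\eta^r)^+$ for $r<\ell$.
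\item $\eta^\ell=j(g)(\kappa)$ for some $g:\kappa\to\kappa$, and $Q=\Hull_j(\eta^\ell)$.
\item For all $x\in Q$ and $r\leq\ell$, the set $\Hull_j(\{x\}\cup\bigcup_{r'>r}C^{r'})\cap\eta^r$ is bounded in $\eta^r$.
\end{enumerate}
\end{definition}

The sets $C^r$ are not required to be in $Q$. By (S3), each element of $Q$ is $j(f)(s)$ for some $f:\kappa\to V$ and $s<\eta^\ell$. So $j$ is an extender ultrapower map, the system is coded by a set, and $j$ is continuous at ordinals of cofinality other than $\kappa$. By (S1), $\cf(\eta^r)\geq\mu$.

For $\ell=1$ we quote the extenders used in \cite[Section 2]{AB}, which come from Gitik's iteration \cite{GitikIter}.

\begin{fact}\label{fact:AB}
Assume $(*)$. In a generic extension there are regular cardinals $\mu_0<\kappa_0<\mu_1<\kappa_1<\cdots$, embeddings $j_n:V\to Q_n$ with critical point $\kappa_n$, and increasing continuous sequences $\la\gamma^n_\alpha\mid\alpha<\mu_n\ra$ with $\gamma^n_0=\kappa_n$ and supremum $\gamma^n$, such that:
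\begin{enumerate}
\item $Q_n$ is closed under sequences of length less than $\mu_n$, and each of its elements has the form $j_n(f)(\gamma^n_\alpha)$;
\item $\gamma^n$ is inaccessible in $Q_n$, and $\gamma^n=j_n(g)(\kappa_n)$ for some $g:\kappa_n\to\kappa_n$;
\item if $h:\kappa_n\to\kappa_n$ and $j_n(h)(\gamma^n_\alpha)<\gamma^n$, then $j_n(h)(\gamma^n_\alpha)<\gamma^n_{\alpha+1}$.
\end{enumerate}
\end{fact}

Thus $j_n$, $\eta^1=\gamma^n$ and $C^1=\{\gamma^n_\alpha\mid\alpha<\mu_n\}$ form a $(\mu_n,1)$-system. Also $|j_n(\kappa_n)|\leq2^{\kappa_n}<\mu_{n+2}$. Longer systems come from strong embeddings.

\begin{lemma}\label{lem:system}
If $\kappa$ is $(\kappa+\ell+1)$-strong and $\mu<\kappa$ is regular and uncountable, then there is a $(\mu,\ell)$-system with critical point $\kappa$ and $j(\kappa)<(2^\kappa)^+$.
\end{lemma}

\begin{proof}
Let $j^*:V\to Q^*$ witness the strength of $\kappa$, and write $\Hull$ for $\Hull_{j^*}$. Put $\vartheta^r=(2^\kappa)^{+r}$ for $0\leq r\leq\ell$. Since $\vartheta^{\ell-1}\leq|V_{\kappa+\ell}|$, we have $H_{\vartheta^\ell}\subseteq Q^*$. So $Q^*$ computes each $\vartheta^r$ correctly and contains ${}^{<\mu}\vartheta^\ell$, and $\vartheta^\ell=j^*(g)(\kappa)$ for $g(\rho)=(2^\rho)^{+\ell}$. By Hausdorff's formula, $|{}^{<\mu}\vartheta^r|=\vartheta^r$. For $Z\subseteq j^*(V_\kappa)$, counting functions from $V_\kappa$ to $\kappa$ gives
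\begin{equation}\label{eq:count}
|\Hull(Z)\cap j^*(\kappa)|\leq|Z|+2^\kappa.
\end{equation}

We define increasing continuous functions $\delta^r:\mu\to\vartheta^r$, in the order $r=\ell,\ell-1,\dots,1$. Let $\delta^r(0)=0$ and $\delta^r(\xi+1)=\sup(\Hull(Z^r_\xi)\cap\vartheta^r)$, where
\[Z^r_\xi={}^{<\mu}\vartheta^{r-1}\cup\{\delta^r\uhr(\xi+1)\}\cup\{\delta^{r'}\uhr\zeta\mid r'>r,\ \zeta<\mu\}.\]
As $|Z^r_\xi|=\vartheta^{r-1}$, this supremum is below $\vartheta^r$ by \eqref{eq:count}. Put
\[s_\xi=\la\kappa,\delta^1\uhr(\xi+1),\dots,\delta^\ell\uhr(\xi+1)\ra.\]
The hull of $Z^r_\xi$ contains $s_\xi$ and all values of $\delta^{r'}$ for $r'>r$. Therefore
\begin{equation}\label{eq:dagger}
\Hull\Big(\{s_\xi\}\cup\bigcup_{r'>r}\rng(\delta^{r'})\Big)\cap\vartheta^r\subseteq\delta^r(\xi+1).
\end{equation}

The hulls $\Hull(\{s_\xi\})$ increase with $\xi$, and each is closed under sequences of length less than $\kappa$. So their union $X$ is elementary in $Q^*$ and closed under sequences of length less than $\mu$. Let $\pi:X\to Q$ be the transitive collapse, and put $j=\pi\circ j^*$, $\eta^r=\pi(\vartheta^r)$ and $C^r=\pi[\rng(\delta^r)]$.

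Since $\kappa+1\subseteq X$, the critical point of $j$ is $\kappa$, and $j(\kappa)<(2^\kappa)^+$ by \eqref{eq:count}. The set $C^r$ is closed because $\delta^r$ is continuous and takes its values in $X$. It is unbounded by \eqref{eq:dagger}, which also gives (S4). Clauses (S1), (S2) and the first half of (S3) are immediate. Finally, $\Hull(\{\kappa\})$ contains a map from $\vartheta^\ell$ onto $\{\kappa\}\times({}^{<\mu}\vartheta^\ell)^\ell$. Each $s_\xi$ is its value at an ordinal in $X$, so $Q=\Hull_j(\eta^\ell)$.
\end{proof}

\subsection{Collapsing between the blocks}

Finite changes to $A$ do not affect $\ABSP(A)$. So we may assume that $A=\bigcup_n[a_n,b_n]$, where $a_0\geq2$, $b_n+1<a_{n+1}$, and the \textbf{block} $[a_n,b_n]$ has $\ell_n$ elements. Under either hypothesis of Theorem \ref{thm:con} we may also assume that there are $(\mu_n,\ell_n)$-systems $\Sy_n$, with embeddings $j_n:V\to Q_n$ and critical points $\kappa_n$, such that
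\[\aleph_{a_0}\leq\mu_0\quad\text{and}\quad j_n(\kappa_n)<\mu_{n+1}.\]
In case (a), apply Lemma \ref{lem:system} with $\mu_0=\aleph_{a_0}$ and $\mu_{n+1}=(2^{\kappa_n})^+$. In case (b), pass to the extension of Fact \ref{fact:AB} and keep the systems with odd indices. We list the ordinals and clubs of $\Sy_n$ in order as $\eta_a$ and $C_a$, for $a\in[a_n,b_n]$. Let $\lambda=\sup_n\kappa_n$.

Put $M_0=V$, and let $i_{n,n+1}:M_n\to M_{n+1}$ be the embedding of the system $i_{0n}(\Sy_n)$, formed in $M_n$. Here $i_{nk}:M_n\to M_k$ denotes the composition. For $k\geq n$ the inaccessible $\kappa_k$ is fixed by $i_{0n}$, so $i_{n,n+1}$ has critical point $\kappa_n$. The iteration from stage $n$ onwards is definable in $M_n$ from $i_{0n}(\la\Sy_k\mid k<\omega\ra)$. Define
\[\tau_a=i_{0n}(\eta_a)\ \text{ for }a\in[a_n,b_n],\qquad\sigma_0=\aleph_{a_0-1},\qquad\sigma_{n+1}=\big(\tau_{a_n}^{+(a_{n+1}-a_n-1)}\big)^{M_{n+1}}.\]
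In the final model, $\tau_a$ will be $\aleph_a$ and $\sigma_n$ will be $\aleph_{a_n-1}$.

We have $\sigma_{n+1}<i_{n,n+1}(\kappa_n)<i_{0,n+1}(\mu_{n+1})$. It follows that
\[\sigma_n<\kappa_n<\tau_{a_n}\leq\tau_{b_n}<\sigma_{n+1}.\]
The last inequality is where the gap between blocks is used. It also follows that, for $k\geq n$, the model $M_k$ has the same $V_{\kappa_n}$ as $M_n$ and is closed under the $\sigma_n$-sequences of $M_n$. In particular each $M_k$ is closed under $\omega$-sequences in $V$.

Let $\C_n=\Coll(\sigma_n,{<}\tau_{a_n})^{M_n}$. This poset is computed in the same way in all $M_k$ with $k\geq n$. For $k>n$, (S2) shows that in $M_k$ the product $\C_{\leq n}=\C_0\times\dots\times\C_n$ has size $\tau_{a_n}$ and the $\tau_{a_n}$-chain condition.

We need generic filters for the $\C_n$ whose conditions carry no information about the generators of earlier blocks. Write
\[\HH_n(X)=\{i_{n,n+1}(f)(\vec x)\mid f\in M_n,\ \vec x\in X^{<\omega}\}\prec M_{n+1}.\]
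By (S3), $\tau_{b_n}$ and $\C_{n+1}$ belong to $\HH_n(\{\kappa_n\})$. In $V$, let
\[\D_{n+1}=\Coll\big(\eta_{a_n}^{+(a_{n+1}-a_n-1)},{<}j_n(\eta_{a_{n+1}})\big)^{Q_n}\cap\Hull_{j_n}(\{\kappa_n\}).\]
By elementarity,
\begin{equation}\label{eq:D}
i_{0n}(\D_{n+1})=\C_{n+1}\cap\HH_n(\{\kappa_n\}).
\end{equation}
The hull $\Hull_{j_n}(\{\kappa_n\})$ is closed under sequences of length less than $\kappa_n$. Hence $\D_{n+1}$ is $\kappa_n$-closed, and so is the full support product $\D_{>n}=\prod_{k>n}\D_k$.

Let $G_0\times J$ be generic over $V$ for $\C_0\times\D_{>0}$, and let $J_k$ and $J_{>n}$ be the restrictions of $J$ to $\D_k$ and $\D_{>n}$. Define
\begin{itemize}
\item $G_{n+1}$ to be the filter on $\C_{n+1}$ generated by $i_{0n}[J_{n+1}]$;
\item $J^n$ to be the filter on $i_{0n}(\D_{>n})$ generated by $i_{0n}[J_{>n}]$.
\end{itemize}

\begin{lemma}\label{lem:generic}
For every $n$, $G_{\leq n}\times J^n$ is generic over $M_n$ for $\C_{\leq n}\times i_{0n}(\D_{>n})$.
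\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being given. Write $i=i_{n,n+1}$, and split $J^n=J'\times J''$ according to the factors $\D'=i_{0n}(\D_{n+1})$ and $\D''=i_{0n}(\D_{>n+1})$. Then $G_{n+1}$ is generated by $J'$, and $J^{n+1}$ is generated by $i[J'']$.

The poset $\D''$ is $\kappa_{n+1}$-closed in $M_n$. Every dense open subset of $i(\D'')$ in $M_{n+1}$ is $i(f)(s)$, where $f\in M_n$ lists $\kappa_n$ dense open subsets of $\D''$. It thus contains the image of their intersection, which is dense. So $J^{n+1}$ is generic over $M_{n+1}$, and $i$ lifts to
\[i^+:M_n[J'']\to M_{n+1}[J^{n+1}].\]
The class $\HH^+=\{i^+(f)(\kappa_n)\mid f\in M_n[J'']\}$ is elementary in $M_{n+1}[J^{n+1}]$. As $J''$ adds no $\kappa_n$-sequences, $\HH^+\cap\C_{n+1}=\D'$ by \eqref{eq:D}.

Let $D\in M_{n+1}[J^{n+1}]$ be dense open in $\C_{n+1}$, and write $D=i^+(f)(s)$ with $s<\tau_{b_n}$. Let $D^*$ be the intersection of those $i^+(f)(s')$, $s'<\tau_{b_n}$, which are dense open in $\C_{n+1}$. The poset $\C_{n+1}$ is still $\sigma_{n+1}$-closed in $M_{n+1}[J^{n+1}]$, and $\tau_{b_n}<\sigma_{n+1}$. So $D^*$ is dense. Moreover $D^*\in\HH^+$, so by elementarity $D^*\cap\D'$ is dense in $\D'$. This set lies in $M_n[J'']$, and hence $J'$ meets it.

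We have shown that $G_{n+1}\times J^{n+1}$ is generic over $M_{n+1}$. Finally, $G_{\leq n}$ is generic over $M_n[J^n]$, which contains $M_{n+1}[G_{n+1}\times J^{n+1}]$.
\end{proof}

Let $W_n=M_n[G_{\leq n}\times J^n]$. The construction from stage $n$ onwards can be carried out inside $W_n$. So $W_0\supseteq W_1\supseteq\cdots$, the sequence $\la G_k\mid k<\omega\ra$ belongs to every $W_n$, and $W_\infty=\bigcap_kW_k$ is a class of every $W_n$.

\begin{lemma}\label{lem:short}
Every sequence of ordinals in $W_n$ of length less than $\sigma_n$ belongs to $M_k[G_{<n}]$ for all $k\geq n$.
\end{lemma}

\begin{proof}
In $M_n$, the poset $\C_n\times i_{0n}(\D_{>n})$ is $\sigma_n$-closed and $|\C_{<n}|<\sigma_n$. By Easton's lemma the sequence is in $M_n[G_{<n}]$. It has a name of size less than $\sigma_n$, and this name is in $M_k$ by closure.
\end{proof}

\subsection{The final model}

For $n\leq k$ and $a\in[a_k,b_k]$, let
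\[C^n_a=i_{nk}[\,i_{0n}(C_a)\,]\subseteq\tau_a.\]
This pointwise image belongs to $M_n$, and $C^n_a\subseteq C^{n+1}_a$ if $n<k$.

\begin{lemma}\label{lem:club}
$C^n_a$ is unbounded in $\tau_a$. It contains each of its limit points below $\tau_a$ whose cofinality in $M_n$ is less than $\kappa_n$.
\end{lemma}

\begin{proof}
For $m<k$ we have $\cf(\eta_a)\geq\mu_k>\kappa_m$, so $i_{m,m+1}$ is continuous at $i_{0m}(\eta_a)$. This gives unboundedness. A limit point as in the statement is $\sup i_{nk}[\bar\gamma]$ for some limit point $\bar\gamma\in i_{0n}(C_a)$ of the same cofinality in $M_n$. Since $i_{nk}$ is the identity below $\kappa_n$, it equals $i_{nk}(\bar\gamma)$.
\end{proof}

Define
\[T_n=\Big\{t\in\prod_{a\in A}\tau_a\ \Big|\ t(a)\in C^n_a\text{ for all }a\geq a_n\Big\},\qquad T=\bigcup_nT_n.\]
The sets $T_n$ increase with $n$, and $T_0$ is cofinal in $\prod_a\tau_a$ under pointwise domination. Since $T=\bigcup_{k\geq n}T_k$, we have $T\in M_n$ for every $n$.

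To get a model of choice which contains $T$, we enumerate $T$ generically. Let $\mathbb A$ be the set of injective sequences of members of $T$, of any ordinal length, which belong to $W_\infty$. Order it by end-extension. Then $\mathbb A\in W_n$ for all $n$. By Lemma \ref{lem:short}, a chain in $\mathbb A$ which lies in $W_n$ and has length less than $\sigma_n$ lies in every $W_k$. So $\mathbb A$ is $\sigma_n$-closed in $W_n$. Let $\Gamma\subseteq\mathbb A$ be generic over $W_0$, and hence over each $W_n$. Then $\bigcup\Gamma$ enumerates $T$.

For each $n$, fix a relation $Z_n\in M_{n+1}$ on $\kappa_n$ which is isomorphic to $(V_{\kappa_n}^{M_n},\in)$. Each $Z_n$ is in every $M_k$, and therefore so is $\la Z_n\mid n<\omega\ra$. Through $Z_{n+1}$, the filter $G_n$ is coded by a set of ordinals. Let $X$ be a set of ordinals which canonically codes $\la Z_n\ra_n$, $\la G_n\ra_n$ and $\bigcup\Gamma$, and put
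\[W=L[X].\]
This is a model of ZFC which contains $T$, each $G_n$ and each $V^{M_n}_{\kappa_n}$. It is contained in $W_n[\Gamma]$ for every $n$.

\begin{lemma}\label{lem:cards}
\begin{enumerate}
\item Every sequence of ordinals in $W_n[\Gamma]$ of length less than $\sigma_n$ is in $M_n[G_{<n}]$. In particular, $W_0[\Gamma]$ has the same $\omega$-sequences of ordinals as $V$.
\item $W$ and $M_n[G_{<n}]$ have the same bounded subsets of $\sigma_n$.
\item In $W$, $\tau_a=\aleph_a$ for $a\in A$, and $\lambda=\aleph_\omega$ is a strong limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the closure of $\mathbb A$ and Lemma \ref{lem:short}. It gives one inclusion in (2). For the other, bounded subsets of $\sigma_n$ have $\C_{<n}$-names in $V^{M_n}_{\kappa_n}\subseteq W$. There are at most $|\kappa_n|$ such names in $W$, so $\lambda$ is a strong limit there.

Over $M_n$, the finite product $\C_{<n}$ collapses exactly the cardinals in the intervals $(\sigma_k,\tau_{a_k})$, $k<n$. By (S2) and the definition of $\sigma_{k+1}$, induction on $k$ now shows that in $W$ we have $\sigma_k=\aleph_{a_k-1}$ and $\tau_a=\aleph_a$ for $a\in[a_k,b_k]$.
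\end{proof}

\subsection{Bounding functions}

The next lemma is the purpose of the construction.

\begin{lemma}\label{lem:local}
Let $a\in[a_n,b_n]$, and let $a<d_1<\dots<d_r$ be in $A$. Every function $F:\tau_{d_1}\times\dots\times\tau_{d_r}\to\tau_a$ in $W$ is bounded below $\tau_a$ on $C^n_{d_1}\times\dots\times C^n_{d_r}$.
\end{lemma}

\begin{proof}
Take $k>n$ with $d_r<a_k$. By Lemma \ref{lem:cards}, $F$ has a $\C_{<k}$-name $\dot F\in M_k$, which we may assume is forced to be a function between the given sets. Let $x=\la\kappa_n,\dot F,\tau_a,\C_0,\dots,\C_{k-1}\ra\in M_{n+1}$ and
\[\HH=\HH_n\Big(\{x\}\cup\bigcup_{a<d\leq b_n}C^n_d\Big).\]
By (S4), applied in $M_n$ to $i_{0n}(\Sy_n)$, the set $\HH\cap\tau_a$ is bounded in $\tau_a$. We show that its supremum bounds $F$ on the given product.

First observe that
\begin{equation}\label{eq:inH}
i_{nm}(y)\in\HH\quad\text{for all }y\in M_n\text{ and }m>n.
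\end{equation}
Indeed, $i_{nm}(y)=i_{n+1,m}(i_{n,n+1}(y))$, and $i_{n+1,m}$ is definable in $M_{n+1}$ from a parameter in the range of $i_{n,n+1}$. Hence $C^n_d\subseteq\HH$ for all $d\in A$ above $a$, whether or not $d$ is in the block of $a$.

Fix $\vec c\in C^n_{d_1}\times\dots\times C^n_{d_r}$, so that $\vec c\in\HH$. The product $\C_{n+1}\times\dots\times\C_{k-1}$ is $\sigma_{n+1}$-closed in $M_k$. After forcing with it, $\tau_a$ is still regular and $\C_{\leq n}$ still has the $\tau_a$-chain condition. So there are $q=\la q_m\mid n<m<k\ra$ with $q_m\in G_m$, and $\beta<\tau_a$, such that
\[(1_{\C_{\leq n}},q)\Vdash\dot F(\vec c)<\beta.\]
By the definition of $G_m$, we may take $q_m\in i_{0,m-1}[J_m]$. Then $q_{n+1}\in\HH$ by \eqref{eq:D}, and $q_m\in\HH$ for $m>n+1$ by \eqref{eq:inH}. The least $\beta$ as above is definable in $M_{n+1}$ from $x$, $\vec c$ and $q$. So it belongs to $\HH\cap\tau_a$, and $F(\vec c)<\beta$.
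\end{proof}

The sets $C^n_d$ are not available in $W$. The next two lemmas recast what we need in terms of $T$.

\begin{lemma}\label{lem:global}
The following holds in $W$. Given functions $F_a:\lambda^{<\omega}\to\tau_a$ for $a\in A$, there is $w\in\prod_a\tau_a$ such that for every $t\in T$ and all but finitely many $a\in A$,
\[F_a(t(d_1),\dots,t(d_r))<w(a)\quad\text{whenever }r<\omega\text{ and }a<d_1<\dots<d_r\text{ are in }A.\]
\end{lemma}

\begin{proof}
Work in $W_0[\Gamma]$, where each $\tau_a$ has uncountable cofinality. For $a\in[a_n,b_n]$, Lemma \ref{lem:local} gives a single $w_0(a)<\tau_a$ which bounds $F_a$ on all the countably many products $C^n_{d_1}\times\dots\times C^n_{d_r}$. The function $w_0$ is in $V$, so some $w\in T_0\subseteq W$ dominates it. If $t\in T_m$ and $a\in[a_n,b_n]$ with $n\geq m$, then $t(d)\in C^m_d\subseteq C^n_d$ for all $d>a$ in $A$. So $w$ is as required.
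\end{proof}

\begin{lemma}\label{lem:chi}
In $W$, let $N\prec H_\theta$ be internally approachable with $|N|<\lambda$ and $A,T\in N$. Then some $t\in T$ satisfies $t(a)=\chi_N(\tau_a)$ for all but finitely many $a\in A$.
\end{lemma}

\begin{proof}
Let $\la P_i\mid i<\nu\ra$ be as in \eqref{eq:IA}. Since $T$ is cofinal and $P_i\in N$, there is $t_i\in T\cap N$ with $t_i(a)>\sup(P_i\cap\tau_a)$ whenever $\tau_a>|N|$.

By Lemma \ref{lem:cards}, every $\omega$-sequence in $\nu$ from $W_0[\Gamma]$ is in $W$. So $\nu$ has uncountable cofinality in $W_0[\Gamma]$, and there is $n$ such that $t_i\in T_n$ for cofinally many $i$. Increase $n$ so that $|N|<\sigma_n$.

Let $a\geq a_n$ be in $A$, and put $\gamma=\chi_N(\tau_a)<\tau_a$. Each $t_i(a)$ is in $N$, so $\gamma$ is a limit point of $C^n_a$. The cofinality of $\gamma$ in $W$ is $\nu<\sigma_n$. By Lemma \ref{lem:cards}(1), and since $|\C_{<n}|<\sigma_n$, its cofinality in $M_n$ is also less than $\sigma_n$. Lemma \ref{lem:club} gives $\gamma\in C^n_a$.
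\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:con}]
By Lemma \ref{lem:cards} it remains to verify $\ABSP(A)$ in $W$. Let $N$ be as in Lemma \ref{lem:chi}, with $\la P_i\mid i<\nu\ra$ as in \eqref{eq:IA}. For $i<\nu$, $a\in A$ with $\tau_a>|P_i|$, and $\vec y\in\lambda^{<\omega}$, put
\[F^i_a(\vec y)=\sup\{F(\vec x)+1\mid F\in P_i,\ \vec x\in(\aleph_{a-1}\cup\rng(\vec y))^{<\omega},\ F(\vec x)\in\tau_a\}.\]
There are fewer than $\tau_a$ terms, so $F^i_a(\vec y)<\tau_a$. For the remaining $a$, let $F^i_a$ be constantly $0$.

The sequence $\la F^i_a\mid a\in A\ra$ is in $N$, so Lemma \ref{lem:global} has a witness $w_i\in N$ for it. By Lemma \ref{lem:chi} there is $m_i<\omega$, with $\aleph_{m_i}>|N|$, such that
\[F^i_a(\chi_N(\tau_{d_1}),\dots,\chi_N(\tau_{d_r}))<w_i(a)<\chi_N(\tau_a)\]
whenever $a<d_1<\dots<d_r$ are in $A\setminus m_i$. Choose $m$ such that $m_i=m$ for cofinally many $i$.

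Now let $a\in A\setminus m$, let $F\in N$, and let $\vec x$ be a tuple of ordinals $\chi_N(\tau_d)$ with $d\in A\setminus m$ and $d\neq a$. Suppose that $F(\vec x)\in\tau_a$. Take $i$ with $F\in P_i$ and $m_i=m$. The entries of $\vec x$ with $d<a$ are below $\aleph_{a-1}$. So if $\vec y$ lists the other entries in increasing order, then $F(\vec x)<F^i_a(\vec y)<\chi_N(\tau_a)$.
\end{proof}

\section{Free sets and consecutive cardinals}\label{sec:zfc}

In this section $\kappa_n=\mu^{+n}$ and $\lambda=\sup_n\kappa_n$. The idea of the proof of Theorem \ref{thm:zfc} is as follows. If we add to a hull an ordinal below $\kappa_j$ which lies above its part below $\kappa_j$, then the old part below $\kappa_{j+1}$ embeds into the new part below $\kappa_j$. A free set turns out to supply such an ordinal for every large $j$. Uncountable cofinality supplies a second one, which makes the embedding bounded. This yields an infinite descending sequence of order types.

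The first lemma is a form of Kuratowski's argument.

\begin{lemma}\label{lem:exchange}
Let $j\geq1$, let $R\prec H_\theta$ with $\kappa_{j-1}+1\subseteq R$, and let $X\subseteq\lambda$ be free over $R$. Then either $X$ is free over $R[\kappa_j]$, or there is $u\in X$ such that $u\in R[\kappa_j\cup(X\setminus\{u\})]$ and $X\setminus\{u\}$ is free over $R[\kappa_j]$.
\end{lemma}

\begin{proof}
If the first alternative fails, pick $u\in X$ with $u\in R[\kappa_j\cup(X\setminus\{u\})]$. Suppose that some $v\in X\setminus\{u\}$ lies in $S[\kappa_j]$, where $S=R[X\setminus\{u,v\}]$. Then $u\in S[\kappa_j]$ as well. By Lemma \ref{lem:hull}(3) there are $\zeta,\zeta'<\kappa_j$ with $S[\{u\}]=S[\{\zeta\}]$ and $S[\{v\}]=S[\{\zeta'\}]$. Both models meet $\kappa_j$ in an ordinal, by Lemma \ref{lem:hull}(2). So $v\in S[\{u\}]$ if $\zeta'\leq\zeta$, and $u\in S[\{v\}]$ otherwise. Either way $X$ is not free over $R$.
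\end{proof}

The second lemma is well known.

\begin{lemma}\label{lem:closed}
Let $m\geq1$ and $R\prec H_\theta$ with $\kappa_{m-1}+1\subseteq R$. Suppose that $\chi_R(\kappa_n)$ has uncountable cofinality for all $n\geq m$. Then $R$ contains every limit point of $R\cap\lambda$ below $\lambda$ of cofinality $\omega$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\notin R$ is such a point, and let $\gamma^*$ be the least ordinal of $R$ above it. Then $\gamma^*$ is a limit ordinal. Let $f:\cf(\gamma^*)\to\gamma^*$ be an increasing cofinal map in $R$. It maps $R\cap\cf(\gamma^*)$ cofinally into $\gamma$. Hence $\cf(\gamma^*)\not\subseteq R$, so $\cf(\gamma^*)=\kappa_n$ for some $n\geq m$. But then $\cf(\gamma)=\cf(\chi_R(\kappa_n))>\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zfc}]
Write $\delta_n=\chi_N(\kappa_n)$ and $\delta_I=\{\delta_n\mid n\in I\}$. Suppose that $\delta_{I_0}$ is free over $N$, where $I_0=\omega\setminus m$. Increasing $m$, we may assume that $|N|\leq\kappa_{m-1}$ and that $\cf(\delta_n)>\omega$ for all $n\geq m$. For these $n$ we have $\delta_n<\kappa_n$ and $\cf(\delta_n)\leq\kappa_{m-1}$.

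Starting from $N=N[\kappa_0]$, apply Lemma \ref{lem:exchange} repeatedly. We obtain $I_0\supseteq I_1\supseteq\cdots$ such that $\delta_{I_j}$ is free over $N[\kappa_j]$ and each step removes at most one index. If $m\leq n\leq j$ then $\delta_n\in N[\kappa_j]$, so $n\notin I_j$. Thus at least $j-m+1$ of the first $j$ steps remove an index, and only finitely many steps do not. So there is $j_0\geq m$ such that for all $j\geq j_0$ we have $\delta_{I_{j-1}}=\delta_{I_j}\cup\{u_j\}$, where
\begin{equation}\label{eq:uj}
u_j\in N[\kappa_j\cup\delta_{I_j}]\quad\text{and}\quad u_j\notin N[\kappa_{j-1}\cup\delta_{I_j}].
\end{equation}
Let $E\prec N$ be countable, containing $\mu$ and, for each $j\geq j_0$, a function which witnesses the first half of \eqref{eq:uj}. Put
\[B_j=E[\kappa_{m-1}\cup\delta_{I_j}].\]
We will reach a contradiction by showing that
\begin{equation}\label{eq:descent}
\otp(B_j\cap\kappa_{j+1})<\otp(B_{j-1}\cap\kappa_j)\quad\text{for all }j\geq j_0.
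\end{equation}
Fix such a $j$, and write $B=B_j$, $u=u_j$ and $P=N[\kappa_{j-1}\cup\delta_{I_j}]$. Then
\[B_{j-1}=B[\{u\}],\qquad u\in B[\kappa_j],\qquad B[\kappa_{j-1}]\subseteq P,\qquad u\notin P.\]

\medskip\noindent\textbf{Step 1:} \emph{$B[\kappa_{j-1}]\cap u$ is bounded in $u$.}

We have $B[\kappa_{j-1}]=E'[\kappa_{j-1}]$ for the countable model $E'=E[\delta_{I_j}]$. So $B[\kappa_{j-1}]\cap\lambda$ is the union of the countably many sets $Y_F=F[\kappa_{j-1}^{<\omega}]\cap\lambda$, for $F\in E'$. The closure of $Y_F$ belongs to $P$ and has size at most $\kappa_{j-1}$, so it is a subset of $P$. Since $u\notin P$, each $Y_F\cap u$ is bounded in $u$. As $\cf(u)>\omega$, so is their union.

\medskip\noindent\textbf{Step 2:} \emph{Some $x<u$ belongs to $B[\{u\}]\cap P$ but not to $B[\kappa_{j-1}]$.}

Let $c\in B[\{u\}]$ be a club in $u$ of order type $\cf(u)\leq\kappa_{m-1}$. Then $c\subseteq B[\{u\}]$. By Lemma \ref{lem:hull}(1), the model $R=N[\kappa_{m-1}]\subseteq P$ has $\chi_R(\kappa_n)=\delta_n$ for $n\geq m$. So $R\cap u$ is unbounded in $u$, and it is closed under countable limits by Lemma \ref{lem:closed}. Hence $c\cap R$ is unbounded in $u$. Take $x\in c\cap R$ above the bound from Step 1.

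\medskip\noindent\textbf{Step 3:} \emph{There are $\xi,\zeta\in B_{j-1}\cap\kappa_j$ such that}
\[B\cap\kappa_j\subseteq\xi\quad\text{\emph{and}}\quad B[\{\xi\}]\cap\kappa_j\subseteq\zeta.\]

Both $u$ and $x$ belong to $B[\kappa_j]$. By Lemma \ref{lem:hull}(3) there are $\xi,\zeta<\kappa_j$ with $B[\{\xi\}]=B[\{x\}]$ and $B[\{\zeta\}]=B[\{u\}]$. Both ordinals are in $B_{j-1}$.

Since $x\notin B[\kappa_{j-1}]$, we have $\xi\notin B[\kappa_{j-1}]$. This model meets $\kappa_j$ in an ordinal, so $B\cap\kappa_j\subseteq\xi$. Similarly $u\notin P$ gives $\zeta\notin P$, and so $P\cap\kappa_j\subseteq\zeta$. Finally, $B[\{\xi\}]=B[\{x\}]\subseteq P$.

\medskip\noindent\textbf{Step 4:} \emph{Proof of \eqref{eq:descent}.}

As $\kappa_j$ is regular, $B$ contains a sequence $\la g_\beta\mid\beta<\kappa_{j+1}\ra$ of functions from $\kappa_j$ to $\kappa_j$ which is strictly increasing modulo bounded sets. If $\beta<\beta'$ are in $B\cap\kappa_{j+1}$, then $g_\beta<g_{\beta'}$ holds from some point of $B\cap\kappa_j$ onwards. Hence $g_\beta(\xi)<g_{\beta'}(\xi)$. So $\beta\mapsto g_\beta(\xi)$ is an order-preserving map from $B\cap\kappa_{j+1}$ into
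\[B[\{\xi\}]\cap\kappa_j\subseteq B_{j-1}\cap\zeta.\]
The last set is a proper initial segment of $B_{j-1}\cap\kappa_j$, because $\zeta\in B_{j-1}$. This proves \eqref{eq:descent}.

\medskip
For the final assertion of the theorem, every algebra on $H_\theta$ has an internally approachable elementary substructure of size less than $\lambda$ which includes $\mu+1$. It satisfies the cofinality hypothesis by the remark after \eqref{eq:IA}.
\end{proof}

It follows that the model in Theorem \ref{thm:con} has to depend on $A$.

\begin{corollary}\label{cor:notall}
If $2^{\aleph_0}<\aleph_\omega$, then $\AFSP(A)$ fails for some infinite and co-infinite $A$.
\end{corollary}

\begin{proof}
Otherwise, for a large $\theta$, there is an internally approachable $N$ of size less than $\aleph_\omega$ which is elementary in the witnessing algebras for all such $A$. A failure of freeness involves only finitely many ordinals. So by Theorem \ref{thm:zfc} there are finite sets $s_k\subseteq\omega$, with $\max s_k+1<\min s_{k+1}$, such that no $\{\chi_N(\aleph_n)\mid n\in s_k\}$ is free over $N$. The set $A=\bigcup_ks_k$ gives a contradiction.
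\end{proof}

\section{Core models and consecutive pairs}\label{sec:low}

The core model results of \cite[Section 4]{AB} are proved under a smallness assumption: no extender model has on its sequence a total extender $F$ whose generators have supremum at least the model's $\crit(F)^{++}$. By coherence, such an $F$ would make its critical point $\kappa$ a $(\kappa+2)$-strong cardinal of that model.

Under the smallness assumption the core model $K$ exists. It satisfies weak covering, that is, $\cf((\kappa^+)^K)\geq\kappa$ for all cardinals $\kappa\geq\aleph_2$ \cite{JS,MS}. A cardinal $\kappa$ of $K$ is a \textbf{weak cutpoint} if every extender on the $K$-sequence with critical point below $\kappa$ has length below $(\kappa^+)^K$. The following is the last theorem stated in \cite[Section 4]{AB}.

\begin{fact}\label{fact:scale}
Under the smallness assumption, if $\la\kappa_n\mid n<\omega\ra$ is an increasing sequence of weak cutpoints, then $\prod_n(\kappa_n^+)^K$ carries a continuous tree-like scale.
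\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Suppose that no inner model has a $(\kappa+2)$-strong cardinal, so that the smallness assumption holds. Then every cardinal $\kappa$ of $K$ is a weak cutpoint. Indeed, an extender $F$ on the $K$-sequence with $\crit(F)<\kappa$ and length at least $(\kappa^+)^K$ is total, and its generators have supremum at least $(\kappa^+)^K\geq(\crit(F)^{++})^K$.

Choose integers $e_n\geq2$ with $e_n,e_n+1\in A$ and $e_n+1<e_{n+1}$. Let $\epsilon_n=(\aleph_{e_n}^+)^K\leq\aleph_{e_n+1}$. By weak covering, $\cf(\epsilon_n)=\aleph_{d_n}$ for some $d_n\in\{e_n,e_n+1\}$, so that $d_n\in A$. Fix increasing continuous cofinal maps $c_n:\aleph_{d_n}\to\epsilon_n$. By Fact \ref{fact:scale} there is a continuous scale $\la f_\alpha\mid\alpha<\Lambda\ra$ on $\prod_n\epsilon_n$ which is tree-like, with witnesses $\Phi_n$.

Let $N$ be any internally approachable structure of size less than $\aleph_\omega$ which contains these objects, with $\la P_i\mid i<\nu\ra$ as in \eqref{eq:IA}. Put $\delta=\chi_N(\Lambda)$ and $h(n)=\sup(N\cap\epsilon_n)$. For all large $n$ we have $h(n)=c_n(\chi_N(\aleph_{d_n}))$.

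As in \cite[Section 1.1]{AB}, $h$ is an exact upper bound of $\vec f\uhr\delta$. It is an upper bound because $f_\alpha<h$ pointwise for $\alpha\in N\cap\Lambda$. If $g<h$ pointwise, then for some $i<\nu$ we have $g(n)<\sup(P_i\cap\epsilon_n)$ for all $n$. Since $P_i\in N$, this gives $g<^*f_\alpha$ for some $\alpha\in N\cap\Lambda$.

By continuity, $h(n)=f_\delta(n)$ for all large $n$. For those $n$,
\[\chi_N(\aleph_{d_n})=(c_n^{-1}\circ\Phi_n\circ c_{n+1})(\chi_N(\aleph_{d_{n+1}})).\]
So no tail of $\{\chi_N(\aleph_a)\mid a\in A\}$ is free over $N$, and $\AFSP(A)$ fails.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{enumerate}
\item Suppose that $A$ is co-infinite and contains arbitrarily long intervals. Does $\AFSP(A)$ imply that for each $n$ there is an inner model with a $(\kappa+n)$-strong cardinal? The argument of Section \ref{sec:low} suggests that it does, but it would need Fact \ref{fact:scale} for larger core models.

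\item Suppose that all maximal intervals of $A$ have size two. Theorems \ref{thm:con} and \ref{thm:low} place the strength of $\ABSP(A)$ between one $(\kappa+2)$-strong cardinal and infinitely many $(\kappa+3)$-strong cardinals. What is it exactly?

\item Does Theorem \ref{thm:zfc} remain true when the ordinals $\chi_N(\mu^{+n})$ have countable cofinality?

\item Can $\AFSP(A)$ hold for all infinite and co-infinite $A$ at once? By Corollary \ref{cor:notall} this would require $2^{\aleph_0}>\aleph_\omega$.
\end{enumerate}

\end{document}
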